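\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{teo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{oss}{Remark}
\newcommand{\pro}{\mathbb{P}_1}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\ord}{\operatorname{ord}}

\title{Rational periodic points without good reduction.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the uniform boundedness conjecture of Morton and Silverman for some families of rational maps with several moduli, unconditionally and with no hypothesis on the primes of bad reduction. For odd $d\geq3$, the number of rational preperiodic points of a map $(az^d+b)/(cz^d+e)$ over $\QQ$ is bounded by an absolute constant, and every rational period divides $24$. A quadratic map over $\QQ$ with a rational $2$-cycle that is $2$-adically attracting has no longer rational cycle; this proves a conjecture of Canci and Vishkautsan. Finally, in every degree $d\geq4$ we give a family with $d-3$ moduli for which uniform boundedness holds over every number field.
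\end{abstract}

\section{Introduction.}

Let $K$ be a number field and let $\Phi\in K(z)$ be a rational map of degree $d\geq2$. A point of $\pro(K)$ is preperiodic if its orbit under $\Phi$ is finite. It has exact period $n$ if it lies on a cycle of length $n$. We write $M_d$ for the space of conjugacy classes of maps of degree $d$, which has dimension $2d-2$. Morton and Silverman \cite{MS} conjectured that the number of preperiodic points in $\pro(K)$ is bounded in terms of $d$ and $[K:\QQ]$.

Much is known when $\Phi$ has good reduction outside a given finite set $S$ of places. The periods are then bounded \cite{MS}. Benedetto \cite{Ben2}, for polynomials, and Yap \cite{Yap}, in general, gave bounds of order $|S|\log|S|$ for the number of preperiodic points. Canci \cite{Can} showed that only finitely many classes of quadratic maps with good reduction outside $S$ have a rational cycle of length at least $4$.

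The conjecture asks us to remove $S$. Looper \cite{Loo} did this for polynomials under a generalization of the $abc$ conjecture. Unconditional results are known for Latt\`es maps, by Merel's theorem \cite{Mer}, for the twists of a single map \cite{LMT}, for certain one-parameter families of polynomials \cite{Ing}, and for $z^d+c$. For odd $d$ this last polynomial is increasing on $\mathbb{R}$, so its rational periodic points are fixed \cite{Nar}. Recently Zhang \cite{Zha} proved uniform boundedness for $z^d+c$ over each number field $K$ when $d\geq4$, and when $d=3$ and $\sqrt{-3}\notin K$. All these families have dimension at most one in $M_d$. Here we treat families of larger dimension.

A map is called \emph{bicritical} if it has exactly two critical points. If these are placed at $0$ and $\infty$, it takes the form
\begin{equation}\label{bic}
\Phi(z)=\frac{az^d+b}{cz^d+e},\qquad ae-bc\neq0 .
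\end{equation}
Bicritical maps form a surface in $M_d$, studied by Milnor \cite{Mil}, which for $d=2$ is the whole of $M_2$. Our first result settles the conjecture over $\QQ$ for the family (\ref{bic}) in every odd degree.

\begin{teo}\label{t1}
There is an absolute constant $C$ with the following property. Let $d\geq3$ be odd and let $\Phi$ be given by (\ref{bic}) with $a,b,c,e\in\QQ$. Then $\Phi$ has at most $C$ preperiodic points in $\pro(\QQ)$. All of them are periodic, and their exact periods divide $24$.
\end{teo}

In geometric terms, the maps (\ref{bic}) for which the point $1$ has exact period $n$ form a surface. It is an analogue of the surface $V_n$ whose $S$-integral points are studied in \cite{Can}. For odd $d$ and $n\nmid24$ it has no rational points at all.

The method also allows irrational critical points, compositions, and fields of bounded degree.

\bigskip
\noindent{\bf Theorem 1$'$.} \emph{Let $D\geq1$, and let $d\geq2$ be an integer whose prime factors all exceed $2D+1$. Let $[K:\QQ]\leq D$. Let $\Phi$ be a map of degree $d$ which is a composition of bicritical maps, Chebyshev polynomials and automorphisms of $\pro$, all defined over $K$. Then the number of preperiodic points of $\Phi$ in $\pro(K)$ is bounded in terms of $d$ and $D$.}
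\bigskip

In particular the conjecture holds over $\QQ$ for all bicritical maps of degree prime to $6$.

The main tool for these two theorems is Proposition \ref{tree}. Morton and Silverman showed that under good reduction at a prime above $p$, a period is a bounded number times a power of $p$, and they bounded the period by comparing two primes. We obtain a restriction of the same form when good reduction is replaced by injectivity of $\Phi$ on the tree spanned by the cycle. The resulting bounds are effective. A single prime does not suffice, as the next example shows.

\begin{example}\label{ex1}
Let $p$ be an odd prime, let $d\geq3$ be prime to $p(p-1)$, and let $j\geq1$. Put
\[
R(u)=\frac{(u+1)^d+(u-1)^d}{(u+1)^d-(u-1)^d},\qquad \Phi(z)=1+dp^jR(z/p^j).
\]
The critical points of $\Phi$ are $\pm p^j$, so $\Phi$ is conjugate over $\QQ$ to a map (\ref{bic}). The map $R$ fixes $\infty$ and is conjugate to $u^d$ under ${\rm PGL}_2(\ZZ_p)$, so it permutes the residue classes of $\ZZ_p$. Also $dR(u)-u\in u^{-1}\ZZ_p[[u^{-1}]]$. Hence $\Phi$ acts on $\ZZ_p/p^j\ZZ_p$ as $z\mapsto z+1$, permutes the classes modulo $p^{j+1}$, and is $1$-Lipschitz on each of them. It is a contraction on the class of $p^j$. That class therefore contains a periodic point, whose period is divisible by $p^j$.
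\end{example}

\begin{oss}
We do not prove the conjecture for the family (\ref{bic}) with $d$ even. In particular it remains open for quadratic maps in general. The method cannot apply there: for $d$ even and $p\nmid d$, the map $(z^d-1)/p$ has two contracting inverse branches on $\ZZ_p$ with disjoint images, and hence points of every period in $\ZZ_p$.
\end{oss}

We can nevertheless treat many quadratic maps with a rational cycle of length $2$. Recall that the multiplier of such a cycle is the derivative of $\Phi^2$ at either of its points.

\begin{teo}\label{t2}
Let $\Phi$ be a quadratic map over $\QQ$ with a cycle of length $2$ in $\pro(\QQ)$ whose multiplier is zero or has even numerator. Then $\Phi$ has no point of exact period $\geq3$ in $\pro(\QQ)$.
\end{teo}

The case of multiplier zero, that is, of a rational critical point of period $2$, is Conjecture 1 of Canci and Vishkautsan \cite{CV}, who proved it for the periods $3,4,5,6$. Their classification \cite[Theorem 1]{CV} now becomes unconditional: \emph{the rational preperiodic points of such a map form one of $13$ explicit graphs, and there are at most $9$ of them.} For a critical point of period $1$ the corresponding classification is Poonen's \cite{Poo}, which is still conditional. Over an arbitrary number field we prove the following.

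\bigskip
\noindent{\bf Theorem 2$'$.} \emph{Let $\lambda\in K$ be such that $(\lambda-1)(\lambda+3)$ is not a square in $K$. Let $\Phi$ be a quadratic map over $K$ with a cycle of length $2$ in $\pro(K)$ of multiplier $\lambda$. Then the number of periodic points of $\Phi$ in $\pro(K)$ is bounded in terms of $K$ and $\lambda$.}
\bigskip

Each of the preceding results imposes a condition on the field. Our last theorem gives families to which no such restriction applies.

\begin{teo}\label{t3}
Let $m\geq2$. Let $P\in K[z]$ be a separable polynomial of degree divisible by $m$, with $P(0)\neq0$, such that the curve $y^m=P(x)$ has genus at least $2$. Then one finite set $\Sigma\subset\pro(K)$ contains the $K$-rational periodic points of all the maps
\[
\Phi_g(z)=z\,P(z)\,g(z)^m,\qquad g\in K(z)^* .
\]
If every zero or pole of $g$ in $K^*$ is a root of $P$ or an $m$-th power in $K$, then $\Phi_g$ has at most $2\deg\Phi_g+|\Sigma|$ preperiodic points in $\pro(K)$.
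\end{teo}

The set $\Sigma$ does not depend on the degree of $g$. With $m=2$ we obtain families whose dimension is about half that of $M_d$.

\begin{cor}\label{c1}
For each $d\geq4$ there is a family of maps of degree $d$, parametrized over $\QQ$ by a dense open subset $U_d$ of $\mathbb{A}^{d-3}$, with the following properties. The map $U_d\to M_d$ has finite fibres. For every number field $K$ there is a constant $C(K)$, independent of $d$, such that each member with parameter in $U_d(K)$ has at most $2d+C(K)$ preperiodic points in $\pro(K)$.
\end{cor}

The plan of proving congruences for the valuations of periodic points and then applying Faltings's theorem is taken from Zhang \cite{Zha}. He obtains the congruences from an explicit description of the filled Julia set of $z^d+c$ at the bad places. We obtain them without such a description, by finding a set that an orbit can enter but cannot leave. This is what allows $g$ to be arbitrary.

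\section{Notation and preliminary lemmas.}

In this section $k$ is a finite extension of $\QQ_p$ with residue field $\FF_q$. Let $\mathbf{P}$ be the Berkovich projective line over $\CC_p$. For $x\in\CC_p$ and $r\geq0$, the point of $\mathbf P$ attached to the disc $|z-x|\leq r$ is denoted by $\zeta(x,r)$. Any two points $\zeta,\zeta'$ are joined by a unique arc $[\zeta,\zeta']$, and a connected set contains the arc between any two of its points. The set $\mathbf H=\mathbf P\setminus\pro(\CC_p)$ carries the path metric. A nonconstant rational map $\Phi$ acts continuously on $\mathbf P$ and has a local degree $\deg_\zeta\Phi\geq1$ at each point. We call $\zeta$ \emph{ramified} if $\deg_\zeta\Phi>1$.

We use the following facts. For the first three see \cite[Chapter 9]{BR} or \cite[Chapter 7]{Ben3}; the last is \cite[Theorem A]{Fab}.

\begin{itemize}
\item[(B1)] Local degrees multiply under composition, and their sum over a fibre is $\deg\Phi$. If $\Phi$ is a Galois cover, its fibres are the orbits of the Galois group.
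\item[(B2)] A closed arc in $\mathbf H$ is a finite union of arcs on each of which $\Phi$ is injective and multiplies lengths by a positive integer. This integer is the local degree at the interior points.
\item[(B3)] The directions at a point $\zeta$ of type II form a projective line over $\overline{\FF}_p$. On them $\Phi$ induces a rational map of degree $\deg_\zeta\Phi$, the tangent map. If $\Phi$ fixes $\zeta(0,1)$, its tangent map there is its reduction.
\item[(B4)] The set of ramified points has at most $\deg\Phi-1$ connected components.
\end{itemize}

\begin{lemma}\label{mult}
Let $\zeta\neq\zeta'$ be points of type II. Suppose that a rational map $G$ fixes every point of $[\zeta,\zeta']$ and is unramified at each of them. If the tangent map of $G$ at $\zeta$ is the identity, then its tangent map at $\zeta'$ has order $1$ or $p$.
\end{lemma}

\begin{proof}
Choose a coordinate with $\zeta=\zeta(0,1)$ and $\zeta'=\zeta(0,r_0)$, where $r_0<1$. Put $u(z)=G(z)/z-1$, which we may assume nonzero, and let $\|u\|_r$ be its absolute value at $\zeta(0,r)$. By hypothesis $\|u\|_1<1$.

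We claim that $\|u\|_r<1$ for $r_0<r\leq1$. Otherwise let $r$ be the largest exception, so that $\|u\|_r=1$. Just to the right of $r$ we have $\|u\|_{r'}=|\gamma|\,r'^{\,j}$ with $\gamma\in\CC_p^*$ and $j\neq0$. Hence $r=|t|$ for some $t\in\CC_p$. The reduction of $G(tz)/t$ has degree one and fixes $0$ and $\infty$, so it is $\alpha z$ for some $\alpha$. Thus the reduction of $u(tz)$ is the nonzero constant $\alpha-1$. This gives $\|u\|_{r'}=1$ for all $r'$ near $r$, a contradiction.

Now let $|t|=r_0$. The reduction of $G(tz)/t$ fixes $\infty$, so it has the form $\alpha z+\beta$, and that of $u(tz)$ is $\alpha-1+\beta/z$. If $\alpha\neq1$, then $\|u\|_r=1$ for $r$ slightly larger than $r_0$, contrary to the claim. So the tangent map is a translation.
\end{proof}

Consider a cycle of length $n\geq3$ in $\pro(k)$. Its convex hull $T\subset\mathbf P$ is a finite tree whose ends are the points of the cycle. A \emph{branch point} is a point at which $T$ has at least three directions. An element of ${\rm PGL}_2(k)$ carries any given branch point to $\zeta(0,1)$. Hence branch points have type II, and $T$ has at most $q+1$ directions at each of them. The \emph{core} $T_0$ is the convex hull of the branch points; it is a tree of finite length, possibly a single point. Its \emph{centre} $o$ is the common midpoint of its longest arcs. The \emph{level} of a point is its distance from $o$.

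\begin{prop}\label{tree}
Let $\Phi\in k(z)$ have a cycle of length $n\geq3$ in $\pro(k)$, and suppose that $\Phi$ is injective on its convex hull $T$. Let $c$ be the number of components of the set of ramified points that meet $T$. Put $t_0=0$, and let $t_1<\dots<t_s$ be the positive levels of the branch points. Then:
\begin{itemize}
\item[i)] $T_0$ contains at most $c$ ramified points;
\item[ii)] every arc from $o$ to a point of the cycle has a branch point at each of the levels $t_1,\dots,t_s$;
\item[iii)] $n=b_0b_1\cdots b_s$, where $2\leq b_0\leq q+1$ and $2\leq b_i\leq q$ for $i\geq1$;
\item[iv)] if $i\geq1$, if $(i,b_0)\neq(1,2)$, and if no ramified point of $T_0$ has its level in $[t_{i-1},t_i]$, then $b_i=p$.
\end{itemize}
In particular the prime-to-$p$ part of $n$ is at most $(q+1)q^{2c+1}$.
\end{prop}

\begin{proof}
Since $\Phi$ is continuous and injective on $T$, it maps $[x,y]$ onto $[\Phi(x),\Phi(y)]$ for all $x,y$ in the cycle. So $\Phi$ is a homeomorphism of $T$, and it maps $T_0$ onto itself. As the total length of $T_0$ is preserved, all the factors in (B2) are equal to $1$ on $T_0$. Thus $\Phi$ is an isometry of $T_0$, and $T_0$ contains only finitely many ramified points. No two of these lie in the same component of the set of ramified points, since the arc between them would then be ramified. This proves i).

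The isometry $\Phi$ fixes $o$ and preserves levels on $T_0$. It permutes transitively the arcs from $o$ to the points of the cycle, which gives ii). For the same reason it permutes transitively the points of $T$ of level $t_i$, and also the directions of $T$ at these points that lead away from $o$. Let $b_i$ be the number of such directions at one point of level $t_i$. Then iii) holds, and there are $n_i=b_0\cdots b_{i-1}$ points of level $t_i$. The iterate $\Phi^{n_i}$ fixes each of them and permutes its $b_i$ outgoing directions cyclically.

Let $i$ be as in iv) and put $G=\Phi^{n_i}$. Take $\zeta'\in T$ of level $t_i$, and let $\zeta\in[o,\zeta']$ have level $t_{i-1}$. Then $G$ fixes $[\zeta,\zeta']$ pointwise. It is unramified there by (B1), because the images of this arc stay in $T_0$ at levels in $[t_{i-1},t_i]$. Since $n_i=n_{i-1}b_{i-1}$, the map $G$ fixes every direction of $T$ at $\zeta$. There are at least three such directions, because $(i,b_0)\neq(1,2)$. The tangent map at $\zeta$ has degree one, so it is the identity. By Lemma \ref{mult} the tangent map at $\zeta'$ has order $1$ or $p$. It has a cycle of length $b_i\geq2$, and so $b_i=p$.

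Finally, a level belongs to at most two of the intervals $[t_{i-1},t_i]$. Hence $b_i\neq p$ for at most $2c+1$ indices $i\geq1$.
\end{proof}

We now look for maps that satisfy the hypothesis for all cycles at once. Let $\TT_k$ be the convex hull of $\pro(k)$. It consists of $\infty$ and the points $\zeta(x,r)$ with $x\in k$ and $r\geq0$. A map in $k(z)$ that is injective on $\TT_k$ sends arcs of $\TT_k$ to arcs, and therefore sends $\TT_k$ into itself. Consequently such maps are closed under composition. They include ${\rm PGL}_2(k)$.

\begin{lemma}\label{power}
Let $d\geq2$ be prime to $q-1$. Suppose either that $p\nmid d$, or that $k=\QQ_p$ with $p$ odd. Then $z^d$ is injective on $\TT_k$. A point $\zeta(x,r)$ is ramified for $z^d$ if and only if $r\geq|x|\,|\eta-1|$ for some $d$-th root of unity $\eta\neq1$.
\end{lemma}

\begin{proof}
By (B1) the fibres of $z^d$ are the orbits of the group of $d$-th roots of unity, and the ramified points are those with nontrivial stabilizer. Since $\eta\,\zeta(x,r)=\zeta(\eta x,r)$, the second assertion follows.

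Let $\eta\neq1$ be a $d$-th root of unity. We claim that
\begin{equation}\label{dist}
|\eta-u|\geq|\eta-1|\qquad\text{for all }u\in k .
\end{equation}
If the reduction of $\eta$ is not $1$, then it is not in $\FF_q$, and $|\eta-u|\geq1$. Otherwise the order of $\eta$ is a power of $p$, so $k=\QQ_p$ with $p$ odd. Then $1/p<|\eta-1|<1$, so $|\eta-1|\neq|u-1|$, and (\ref{dist}) holds again.

Suppose that $x\in k^*$ and that $\zeta(\eta x,r)\in\TT_k$. Then $|\eta x-y|\leq r$ for some $y\in k$. By (\ref{dist}) we get $|\eta x-x|\leq r$, that is, $\zeta(\eta x,r)=\zeta(x,r)$. The points $\infty$ and $\zeta(0,r)$ are fixed by $\eta$. So no orbit meets $\TT_k$ twice.
\end{proof}

\begin{lemma}\label{cheb}
Let $d\geq2$ be prime to $p(q^2-1)$. Every bicritical map of degree $d$ over $k$ is injective on $\TT_k$, and so is the Chebyshev polynomial $C_d$.
\end{lemma}

\begin{proof}
Let $k'$ be the compositum of the quadratic extensions of $k$. It is a finite extension with residue field $\FF_{q^2}$, so $z^d$ is injective on $\TT_{k'}$ by Lemma \ref{power}. The two critical points of a bicritical map are totally ramified and defined over $k'$. The map is therefore $A\circ z^d\circ B$ with $A,B\in{\rm PGL}_2(k')$, and it is injective on $\TT_{k'}\supset\TT_k$.

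Put $\pi(z)=z+1/z$, so that $C_d(\pi(z))=\pi(z^d)$. The set $\pi(\TT_{k'})$ is connected and contains $\pro(k)$, so it contains $\TT_k$. The fibres of $\pi$ are the orbits of $\iota(z)=1/z$, which preserves $\TT_{k'}$ and commutes with $z^d$. Suppose that $C_d(\pi(\zeta))=C_d(\pi(\zeta'))$ with $\zeta,\zeta'\in\TT_{k'}$. Then $\zeta$ has the same image under $z^d$ as $\zeta'$ or $\iota(\zeta')$, so it is one of these points. Hence $\pi(\zeta)=\pi(\zeta')$.
\end{proof}

To obtain a bound independent of the degree we need a theorem of Rojas, which we state only over $\QQ$.

\bigskip
\noindent{\bf \cite[Theorem 1]{Roj}.} \emph{Consider a system of polynomial equations over $\QQ$ in $N$ variables, in which at most $\mu$ distinct monomials occur. The number of its solutions in $(\QQ^*)^N$ that are isolated over $\overline{\QQ}$ is bounded by an explicit function of $N$ and $\mu$.}

\section{Proofs of Theorems 1 and 1$'$.}

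\begin{proof}[Proof of Theorem \ref{t1}]
Since $d$ is odd, $\Phi$ is injective on $\pro(\QQ)$, and so every rational preperiodic point is periodic. Consider a rational cycle of length $n\geq3$. By Lemma \ref{power}, $\Phi$ is injective on $\TT_k$ for both $k=\QQ_2$ and $k=\QQ_3$. Its ramified points are those of $z^d$, and the ones in $\TT_k$ form a connected set. So Proposition \ref{tree} applies with $c\leq1$.

For $k=\QQ_2$, part iii) gives $b_0\in\{2,3\}$ and $b_i=2$ for $i\geq1$. Thus the odd part of $n$ divides $3$.

Let $k=\QQ_3$, and suppose that $T_0$ contains a ramified point $\xi$, necessarily unique. We claim that its level lies in at most one interval $[t_{i-1},t_i]$. If $\xi$ is not a branch point, this follows from part ii). If it is, then $\xi=\zeta(x,r)$ with $x\in\QQ_3$ and $r\in3^{\ZZ}$. Every root of unity $\eta\neq1$ satisfies $|\eta-1|>1/3$, so Lemma \ref{power} gives $r\geq|x|$. Hence $\xi$ lies on the arc $[0,\infty]$, all of whose points are ramified. This arc occupies two of the four directions of $\TT_k$ at $\xi$, and $T$ occupies at least three, so they have a direction in common. By part i), $T_0$ does not extend in this direction. The corresponding edge of $T$ therefore ends at a point of the cycle, and $\xi$ has level $t_s$. The claim follows.

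By part iv), $b_i=3$ for all $i\geq1$, with at most one exception if $b_0\in\{3,4\}$ and at most two if $b_0=2$. Each exception contributes a factor $2$. In either case $16\nmid n$. Together with the result at $2$ this gives $n\mid24$.

At most $48$ periodic points lie on cycles through $0$ or $\infty$. Every other rational periodic point $x_0$ gives a solution in $(\QQ^*)^{24}$ of the system
\[
x_{i+1}(cx_i^d+e)=ax_i^d+b\qquad(i\in\ZZ/24\ZZ),
\]
which involves at most $73$ monomials. Since $ae-bc\neq0$, any solution over $\overline\QQ$ has $cx_i^d+e\neq0$, and so it is the orbit of a fixed point of $\Phi^{24}$. Hence there are finitely many solutions, and all are isolated. Rojas's theorem bounds their number by an absolute constant.
\end{proof}

\begin{proof}[Proof of Theorem 1$'$]
By Dirichlet's theorem we can choose distinct primes $p_1,p_2$, depending only on $d$, that are primitive roots modulo every prime $\ell$ dividing $d$. Let $p$ be one of them and let $k$ be a completion of $K$ above $p$. Then $q^2=p^f$ with $f\leq2D<\ell-1$, so $d$ is prime to $p(q^2-1)$.

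By Lemma \ref{cheb} each factor of $\Phi$ is injective on $\TT_k$, and hence so is $\Phi$. In particular every $K$-rational preperiodic point is periodic. By Proposition \ref{tree} and (B4), the prime-to-$p_i$ part $r_i$ of its period $n$ is at most $(p_i^D+1)p_i^{D(2d-1)}$. Since $n$ divides $r_1r_2$, the period is bounded in terms of $d$ and $D$. There are at most $d^n+1$ points of period $n$, and the theorem follows.
\end{proof}

\section{Quadratic maps with a point of exact period 2.}

\subsection{A normal form.}

Let $\Phi$ be a quadratic map over a $p$-adic field $k$, with a cycle of length $2$ in $\pro(k)$ of multiplier $\lambda$. If we move the cycle to $\{0,\infty\}$, then
\[
\Phi(z)=\frac{\beta z+\gamma}{z(z-e)},\qquad\gamma\neq0,\qquad\lambda=-\frac{\beta e}{\gamma}.
\]
If $\beta=e=0$, then $\Phi$ has the form $a/z^2$. Otherwise, after conjugating by $1/z$ if necessary, we have $e\neq0$, and by scaling $z$ we obtain
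\begin{equation}\label{nf}
\Phi(z)=\frac{a(1-\lambda z)}{z(z-1)},\qquad a\in k^* .
\end{equation}
Let $v$ be the normalized valuation of $k$ and put $\alpha=v(a)$. When $\lambda\neq0$, conjugation by $1/(\lambda z)$ replaces $a$ by $1/(\lambda^3a)$. So we may assume
\begin{equation}\label{sym}
2\alpha\geq-3v(\lambda).
\end{equation}
The divided difference of (\ref{nf}) is
\begin{equation}\label{dd}
\Delta(x,y)=\frac{\Phi(x)-\Phi(y)}{x-y}=\frac{a(1-x-y+\lambda xy)}{x(x-1)\,y(y-1)} .
\end{equation}

In the rest of this section $(x_i)_{i\in\ZZ/n\ZZ}$ is a cycle of length $n\geq3$ in $\pro(k)$. It avoids the zeros and poles of $\Phi$, and in particular $0$ and $\infty$. We put $w_i=v(x_i)$. As in \cite{Ben1}, the divided differences telescope:
\begin{equation}\label{tel}
\prod_i\Delta(x_i,x_{i+1})=1 .
\end{equation}

\subsection{Proof of Theorem \ref{t2}.}

We take $k=\QQ_2$ and $l=v(\lambda)\in(0,\infty]$, and show that no such cycle exists. Note that in $\QQ_2^*$ the equality $v(x)=v(y)$ implies $v(x+y)>v(x)$.

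If $\Phi=a/z^2$, then $w_{i+1}=v(a)-2w_i$, and periodicity forces $w_i=v(a)/3$ for all $i$. The divided difference $-a(x+y)/(xy)^2$ then has positive valuation on the cycle, which contradicts (\ref{tel}).

So let $\Phi$ be as in (\ref{nf}), and number the cycle so that $w_0$ is minimal. Suppose that $w_0\leq-l$. Then $w_1\geq\alpha+l-w_0$, which is positive by (\ref{sym}). Hence $w_2=\alpha-w_1\leq w_0-l$, contrary to minimality. Thus $w_i>-l$ for all $i$, every $1-\lambda x_i$ is a unit, and
\begin{equation}\label{rec}
w_{i+1}=\alpha-v\big(x_i(x_i-1)\big).
\end{equation}
We distinguish three cases.

\emph{Case 1: $w_0<0$.} Then $w_1=\alpha-2w_0$. If $w_1\geq0$, we get $w_2\leq\alpha-w_1=2w_0<w_0$, which is impossible. So $w_1<0$ and $w_2=\alpha-2w_1$, which gives $w_2-w_0=-(w_1-w_0)$. By minimality $w_1=w_0$, and therefore $w_i=w_0=\alpha/3$ for all $i$. For $x,y$ in the cycle, each of $1$, $x+y$ and $\lambda xy$ has valuation greater than $w_0$. By (\ref{dd}) we have $v(\Delta(x,y))>0$, which contradicts (\ref{tel}).

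\emph{Case 2: $w_i=0$ for all $i$.} Every $x_i$ is odd, so $\alpha=v(x_i-1)>0$ by (\ref{rec}). For $x,y$ in the cycle, $1-x-y+\lambda xy$ is odd. Hence $v(\Delta(x,y))=-\alpha<0$, which again contradicts (\ref{tel}).

\emph{Case 3: $w_i\geq0$ for all $i$, and some $w_j>0$.} Each $x_i(x_i-1)$ is even, so $w_i<\alpha$ for all $i$ by (\ref{rec}). Thus $w_j>0$ implies $w_{j+1}=\alpha-w_j>0$. It follows that all the $w_i$ are positive and that $w_{i+2}=w_i$.

Let $x\neq y$ belong to the orbit of $x_0$ under $\Phi^2$, and let $x',y'$ be their images under $\Phi$. Then $x+y\equiv x'+y'\equiv0\pmod4$. Using (\ref{dd}) and $x(x-1)x'=a(1-\lambda x)$, we find
\begin{equation}\label{four}
\frac{\Phi^2(x)-\Phi^2(y)}{x-y}=\frac{(1-x-y+\lambda xy)(1-x'-y'+\lambda x'y')}{(1-\lambda x)(1-\lambda y)(1-x')(1-y')}\equiv1\pmod 4 .
\end{equation}
Since $n\geq3$, this orbit has length $N\geq2$. Let $r$ be a prime factor of $N$ and put $y_j=\Phi^{2jN/r}(x_0)$. By (\ref{four}), each of the quotients $(y_{j+1}-y_j)/(y_1-y_0)$, for $0\leq j<r$, is congruent to $1$ modulo $4$. Their sum is zero. Hence $4$ divides the prime $r$, which is absurd.\qed

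\subsection{Proof of Theorem 2$'$.}

By Chebotarev's theorem there are two places of $K$, of distinct odd residue characteristics, at which $\lambda$ is zero or a unit and $(\lambda-1)(\lambda+3)$ is a unit but not a square. Let $k$ be the completion at either of them. As in the proof of Theorem 1$'$, it is enough to bound the prime-to-$p$ part of $n$ in terms of $q$. Congruences below are modulo the maximal ideal.

If $\Phi=a/z^2$, or if $\lambda=0$ and $\alpha\leq0$, then scaling $z$ by $a^{1/3}$ gives a map with good reduction over an extension of degree at most $3$. If $\lambda\neq0$ and $\alpha=0$, then (\ref{nf}) has good reduction, because $\lambda\not\equiv1$. Under good reduction with residue field $\FF_{q'}$, the prime-to-$p$ part of a period is at most $q'^2-1$ (see \cite{MS} or \cite[Theorem 2.21]{Sil}). By (\ref{sym}), there remains the case of (\ref{nf}) with $\alpha>0$.

Suppose that $x_j\equiv1$ for some $j$. Then $x_{j-1}\equiv0$ or $1$, because $\alpha>0$. In the first case $w_{j-1}=\alpha$, so $x=x_{j-2}$ and $1-\lambda x$ are units, and
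\[
1\equiv x_j\equiv-\frac{a}{x_{j-1}}=\frac{x(1-x)}{1-\lambda x}.
\]
Then $x^2-(1+\lambda)x+1\equiv0$. This is impossible, since the discriminant is $(\lambda-1)(\lambda+3)$. So $x_{j-1}\equiv1$, and by induction $x_i\equiv1$ for all $i$. But then $v(x_i-1)=\alpha$, and (\ref{dd}) gives $v(\Delta(x_i,x_{i+1}))=-\alpha$, contrary to (\ref{tel}). Hence no $x_j$ is congruent to $1$.

If $\lambda x_j\equiv1$, then $w_j=0$ and $w_{j+1}>\alpha$. The later valuations are alternately negative and greater than $\alpha$, so the orbit does not return to $x_j$. Similarly, if $\lambda=0$ and $w_j<0$, then $w_{j+2}=2w_j$ and the orbit does not return. Neither case can occur.

It follows that $w_{i+1}=\alpha-w_i$ for all $i$, and that the disc $D_i=\{|z-x_i|<|x_i|\}$ in $\CC_p$ contains no zero or pole of $\Phi$. Hence $\Phi(D_i)\subset D_{i+1}$. Two such discs are equal or disjoint, and at most $2(q-1)$ of them are distinct. So there is a divisor $r\leq2(q-1)$ of $n$ with $\Phi^r(D_0)\subset D_0$.

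An analytic self-map of an open disc is either an automorphism or strictly decreases all distances. If $n/r\geq3$, the second alternative is excluded, so $\Phi^r$ is injective and unramified on the convex hull of its cycle through $x_0$. Proposition \ref{tree}, with $c=0$, bounds the prime-to-$p$ part of $n/r$ by $q(q+1)$.\qed

\section{Proof of Theorem \ref{t3}.}

For a finite set $S$ of places of $K$ containing the archimedean ones, put
\[
K(S,m)=\{x\in K^*\mid v(x)\equiv0\pmod m\text{ for all }v\notin S\},
\]
and let $\Sigma_S$ be the set of $x\in K^*$ with $P(x)\in K(S,m)$. The group $K(S,m)/K^{*m}$ is finite, by the finiteness of the class group and the unit theorem. So the elements of $\Sigma_S$ are $x$-coordinates of $K$-rational points on finitely many curves $\delta y^m=P(x)$ of genus at least $2$. By Faltings's theorem \cite{Fal}, $\Sigma_S$ is finite.

\begin{lemma}\label{trap}
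Let $v$ be a finite place at which the coefficients of $P$ are integral and its leading and constant coefficients are units. Let $x\in\pro(K)$ be such that $\Phi_g(x)\in K^*$. Then $x$ and $P(x)$ lie in $K^*$, and
\[
v(\Phi_g(x))\equiv v(x)+v(P(x))\pmod m .
\]
Moreover, $m$ divides at least one of $v(x)$ and $v(P(x))$.
\end{lemma}

\begin{proof}
The orders of $\Phi_g$ at $0$ and $\infty$ are congruent to $1$ and $-1$ modulo $m$, so $x\in K^*$. We have $\ord_xP+m\ord_xg=0$ with $\ord_xP\in\{0,1\}$. Hence $P(x),g(x)\in K^*$, and the congruence follows. If $v(x)>0$, then $v(P(x))=0$. If $v(x)<0$, then $v(P(x))=v(x)\deg P$, which is divisible by $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Choose $S$ so that Lemma \ref{trap} applies to all $v\notin S$. For such a place, the lemma shows that $m\nmid v(x)$ implies $m\nmid v(\Phi_g(x))$ whenever $\Phi_g(x)\in K^*$.

Let $x\in K^*$ be periodic. Its orbit lies in $K^*$, because $\Phi_g$ maps $\{0,\infty\}$ into itself. Suppose that $m\nmid v(P(x))$ for some $v\notin S$. By Lemma \ref{trap}, $m\mid v(x)$ and $m\nmid v(\Phi_g(x))$. Then $m\nmid v(\Phi_g^j(x))$ for all $j\geq1$, and the orbit cannot return to $x$. This contradiction shows that $x\in\Sigma_S$.

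Now choose $S'\supset S$ such that the finitely many elements of $\Sigma_S$ are $S'$-units, and put $\Sigma=\Sigma_{S'}\cup\{0,\infty\}$. This finite set is independent of $g$ and contains all the periodic points.

Assume the hypothesis on the zeros and poles of $g$, and let $x$ be a preperiodic point with $\Phi_g(x)\in K^*$. For some $j\geq1$ the point $y=\Phi_g^j(x)$ lies in $K^*$ and is either periodic or a zero or pole of $\Phi_g$. So $y$ is an element of $\Sigma_S$, a root of $P$, or an $m$-th power. In each case $y\in K(S',m)$. By Lemma \ref{trap}, if $\Phi_g(u)\in K(S',m)$, then both $u$ and $P(u)$ lie in $K(S',m)$. Going back along the orbit we obtain $x\in\Sigma_{S'}$. The remaining preperiodic points are zeros or poles of $\Phi_g$, and there are at most $2\deg\Phi_g$ of those.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
Take $m=2$ and $P=z^6-1$. If $d$ is even, put $B=z^3-1$ and $r=r'=(d-4)/2$. If $d$ is odd, put $B=z^4+z^2+1$, $r=(d-3)/2$ and $r'=(d-5)/2$. Let
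\[
g(z)=\frac{t\,\prod_{i=1}^{r}(z-a_i^2)}{B(z)\prod_{j=1}^{r'}(z-b_j^2)} .
\]
There are $1+r+r'=d-3$ parameters. Let $U_d$ be the open set where $t\neq0$ and where the $a_i^2$ and $b_j^2$ are distinct, nonzero, and not roots of $P$. On $U_d$ the map $\Phi_g$, in lowest terms, has numerator of degree $d$ and denominator of degree $d-1$. The bound follows from Theorem \ref{t3}, with $C(K)=|\Sigma|$.

Every member of the family fixes $0$ and $\infty$ and sends $1$ to one of them. A given map has finitely many fixed points and finitely many preimages of fixed points, so only finitely many of its conjugates belong to the family. Each member determines its parameters up to order and signs. Hence $U_d\to M_d$ has finite fibres.
\end{proof}

\begin{oss}
For $K=\QQ$ and $P=1-z^m$, Lemma \ref{trap} applies at every prime. The proof above then shows that a periodic point $x\in\QQ^*$ satisfies $1-x^m=\pm y^m$ with $y\in\QQ^*$. By Fermat's Last Theorem \cite{Wil}, for $m\geq3$ and any $g\in\QQ(z)^*$ the map $z(1-z^m)g(z)^m$ has no rational periodic point outside $\{0,\infty\}$.
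\end{oss}

\end{document}
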